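\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\ucd}{\operatorname{\underline{cd}}}
\newcommand{\uhd}{\operatorname{\underline{hd}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}

\title{Homological and cohomological dimension\\ for uncountable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

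\begin{document}

\maketitle

\begin{abstract}
We consider subgroups $G$, of arbitrary cardinality, of $GL_n(\F)$ for an arbitrary field $\F$, and more generally of the automorphism group of a finitely generated $\F$-algebra. For all of them we prove the optimal inequality $\cd G\leq\hd G+1$, which is classical for countable groups. When $G$ has no element of order $\operatorname{char}\F$, we prove the same inequality for the Bredon dimensions, and so bound the dimension of the classifying space $\underline{E}G$ for proper actions in terms of the finitely generated subgroups of $G$. Both results come from a theorem on modules: if $G$ has finite homological dimension over the prime field of $\F$, then every flat $\Z G$-module, and every flat Bredon module, has projective dimension at most $1$.
\end{abstract}

\section{Introduction}

Let $G$ be a discrete group, with integral homological dimension $\hd G$ and cohomological dimension $\cd G$. The first is a local invariant: it is the supremum of the homological dimensions of the finitely generated subgroups. The second is not local, but if $G$ is countable then
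$$\hd G\leq\cd G\leq\hd G+1,$$
see Theorem 4.6 in Bieri's book \cite{Bieri}. The left inequality holds for every group, which raises the following question.

\begin{Ques}\label{Question} Does the inequality $\cd G\leq\hd G+1$ hold for uncountable groups?
\end{Ques}

The known general estimate depends on the cardinality. By work of Jensen and Osofsky on flat modules \cite{Jensen,Osofsky}, one has $\cd G\leq\hd G+n+1$ when $|G|\leq\aleph_n$; for recent estimates of the same kind for Gorenstein dimensions, see Stergiopoulou \cite{Stergiopoulou}. This says nothing from $\aleph_\omega$ on. As the continuum may exceed $\aleph_\omega$, it does not even show that a subgroup of $GL_n(\mathbb{C})$ with $\hd G<\infty$ has $\cd G<\infty$.

The question can also be asked over $\Q$, and for the Bredon dimensions $\uhd G$ and $\ucd G$ relative to the family of finite subgroups, where the countable case is due to Nucinkis \cite{Nucinkis}. In these two settings the answer is negative in general: a locally finite abelian group of cardinality $\aleph_n$ has homological dimension $0$ and cohomological dimension $n+1$, see \cite{DKLT}.

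\medskip
We answer Question \ref{Question} affirmatively for the subgroups of the following groups, where $\F$ is any field:
\begin{enumerate}
\item the general linear group $GL_n(\F)$;
\item the automorphism group of an affine variety over $\F$, for instance the group of polynomial automorphisms of $\F^n$;
\item the automorphism group $\Aut_\F(A)$ of a finitely generated unital associative $\F$-algebra $A$.
\end{enumerate}
The third class contains the other two. It goes beyond linear groups, since the group of polynomial automorphisms of $\mathbb{C}^2$ is not linear \cite{Cornulier}. The table below lists what we prove for a subgroup $G$ of $\Aut_\F(A)$; here $\F_0$ is the prime field of $\F$, and there is no restriction on the cardinality of $G$.

\bigskip
\begin{center}
\begin{tabular}{c|c|c}
Hypothesis & Conclusion & Result\\
\hline
none & $\cd G\leq\hd G+1$ & \ref{dimensions}\\
none & $\cd_{\F_0}G\leq\hd_{\F_0}G+1$ & \ref{dimensions}\\
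no element of order $\operatorname{char}\F$ & $\ucd G\leq\uhd G+1$ & \ref{dimensions}\\
$\hd_{\F_0}G<\infty$ & flat modules have $\operatorname{pd}\leq 1$ & \ref{main}
\end{tabular}
\end{center}
\bigskip

The last line implies the first three. All four bounds are attained, and the hypotheses in the last two lines cannot be removed (Remark \ref{sharp}).

\medskip
The proof has four ingredients.
\begin{itemize}
\item We filter a flat module by pure submodules, with factors induced from countable subgroups. Filtrations of this kind go back to Raynaud and Gruson \cite{RG}, and as in \cite{EklofMekler} we produce them with countable elementary submodels. Such a submodel cuts out a countable subgroup $B$ of $G$, and the whole difficulty is to prove purity.
\item A failure of purity would involve finitely many elements of $G$ outside $B$. We find in $G$ many algebraically independent copies of these elements, in the manner of Morley sequences in model theory. Specialization of coordinates, as in Mal'cev \cite{Malcev}, provides commuting retractions of the group generated by $B$ and the copies.
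\item If the number of retractions exceeds the homological dimension, a certain map between permutation modules is injective (Proposition \ref{injective}). For modules on which the congruence kernel acts trivially, the required vanishing follows from the cross-effect decomposition of Eilenberg and Mac Lane \cite{EML}. We then climb the powers of an augmentation ideal, an idea found in Stallings \cite{Stallings} and Strebel \cite{Strebel}.
\item By a dimension count, every non-empty finite set of cosets of $B$ then has a member which is isolated in the direction of one of the copies (Corollary \ref{isolated}). This allows us to compute the intersection of the submodules defined by the copies, and purity follows.
\end{itemize}

Our methods need the retractions and the residual nilpotence of their kernel, and we obtain both from the coordinates. We do not decide Question \ref{Question} for arbitrary groups.

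\medskip
Section 2 collects background on flat Bredon modules, elementary submodels and base change. Section 3 is about abstract groups with commuting retractions. The independent copies are constructed in Section 4, and the theorem on flat modules is proved in Section 5. Section 6 draws the consequences for dimensions and classifying spaces.

\section{Preliminaries}

\subsection{Modules over the orbit category}

Throughout, $k$ is a countable commutative ring, and $\FF$ is either the family consisting of the trivial subgroup or the family of all finite subgroups. We refer to \cite{Lueck,Nucinkis} for Bredon modules. A reader interested only in $\cd G$ may take $\FF=\{1\}$, in which case the modules below are ordinary $kG$-modules.

The orbit category $\OO_G$ has as objects the $G$-sets $G/L$ with $L\in\FF$, and as morphisms the $G$-maps. A \emph{right} (resp.\ \emph{left}) \emph{module} is a contravariant (resp.\ covariant) functor from $\OO_G$ to $k$-modules. The free right modules are the direct sums of modules $k[\Map_G(-,G/L)]$. The tensor product of a right module $N$ and a left module $W$ is
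$$N\otimes_G W=\Big(\bigoplus_{L\in\FF}N(G/L)\otimes_kW(G/L)\Big)\Big/\big\langle f^*y\otimes w-y\otimes f_*w\big\rangle ,$$
and $N$ is \emph{flat} if $N\otimes_G-$ is exact. The flat and projective dimensions of the constant right module $k$ are $\hd_kG$ and $\cd_kG$ when $\FF=\{1\}$. They are $\uhd G$ and $\ucd G$ when $k=\Z$ and $\FF$ is the family of finite subgroups.

For a subgroup $B$ of $G$, there is a faithful functor $\OO_B\rightarrow\OO_G$ sending $B/L$ to $G/L$. Restriction along it has a left adjoint $\Ind_B^G$, which takes free modules to free modules and satisfies
$$(\Ind_B^GN_0)\otimes_GW=N_0\otimes_BW.$$

Fix $H_1,\ldots,H_n\in\FF$. For a set $X$ with an action of a group containing the $H_i$, we put
\begin{equation}\label{defP}
P(X)=\bigoplus_{i=1}^nk[X^{H_i}].
\end{equation}
Since $(G/L)^{H_i}=\Map_G(G/H_i,G/L)$, this defines a free left $\OO_G$-module $P$. By Yoneda's lemma, elements $w_i\in W(G/H_i)$ determine a morphism $P\rightarrow W$, and $N\otimes_GP=\bigoplus_iN(G/H_i)$. For $y\in N(G/L)$ and $a\in P(G/L)$ we write $y\cdot a$ for the image of $y\otimes a$ in this direct sum. For a submodule $J$ of $P$, we write $NJ$ for the set of finite sums of elements $y\cdot a$ with $a$ in $J$.

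\subsection{Flat modules}

We use four standard facts.
\begin{enumerate}
\item[(F1)] A module $N$ is flat if and only if every morphism from a finitely presented module to $N$ factors through a finitely generated free module, if and only if $N$ is a filtered colimit of finitely generated free modules (Lazard \cite{Lazard}; see \cite{Nucinkis} for Bredon modules).
\item[(F2)] Let $B\leq G$ be countable, and let $N_0$ be a flat $\OO_B$-module with countable values. Then $\Ind_B^GN_0$ has projective dimension at most $1$. Indeed $N_0$ is countably presented, so by (F1) it is the colimit of a sequence of free modules. The same then holds for $\Ind_B^GN_0$, and the telescope is a free resolution of length $1$.
\item[(F3)] If a module is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients have projective dimension at most $1$, then it has projective dimension at most $1$ (Auslander's lemma \cite{Auslander}).
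\item[(F4)] If $N$ is flat and $J_1,J_2$ are submodules of $P$, then $NJ_1\cap NJ_2=N(J_1\cap J_2)$. To see this, tensor $N$ with the exact sequence $0\rightarrow J_1\cap J_2\rightarrow P\rightarrow P/J_1\oplus P/J_2$.
\end{enumerate}

\subsection{Countable elementary submodels}

Let $\theta$ be a regular cardinal, so large that all the objects under discussion belong to the set $H(\theta)$ of sets of hereditary cardinality less than $\theta$. By the L\"owenheim--Skolem theorem, any finite list of these objects lies in a countable elementary submodel $\MM$ of $(H(\theta),\in)$. We only need the following properties of $\MM$.
\begin{enumerate}
\item[(E1)] If an existential statement with parameters in $\MM$ holds in $H(\theta)$, it has a witness in $\MM$. In particular, an object defined from elements of $\MM$ belongs to $\MM$.
\item[(E2)] Every finite subset of $\MM$ is an element of $\MM$, and every countable element of $\MM$ is a subset of $\MM$.
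\end{enumerate}

\subsection{Coordinates and base change}\label{coordinates}

Let $\F$ be a field with prime field $\F_0$, let $A$ be a unital associative $\F$-algebra with finitely many generators $t_1,\ldots,t_e$, and let $G$ be a subgroup of $\Aut_\F(A)$. Linear groups are the special case where $A$ is a polynomial ring and $G$ acts by linear substitutions.

Choose a basis of $A$ consisting of monomials in the $t_i$, and enumerate it. The \emph{coordinates} of $\gamma\in\Aut_\F(A)$ are the coefficients of the elements $\gamma(t_i)$ and $\gamma^{-1}(t_i)$ in this basis. They determine $\gamma$, and only finitely many of them are non-zero.

Let $\MM$ be a countable elementary submodel containing $\F$, $A$, the generators, the enumerated basis, $G$ and $k$ as elements. We set
$$E=\F\cap\MM,\qquad B=G\cap\MM.$$
Then $E$ is a countable subfield of $\F$, and $B$ is a countable subgroup of $G$. By (E1), the structure constants of $A$, the coefficients of the $t_i$, and the coordinates of the elements of $B$ all lie in $E$.

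For an $E$-subalgebra $\Lambda$ of $\F$, let $A_\Lambda$ be the $\Lambda$-span of the basis. It is the $\Lambda$-algebra generated by the $t_i$. Hence the set $\bG(\Lambda)$ of automorphisms of $A$ with coordinates in $\Lambda$ is a group, which restriction identifies with $\Aut_\Lambda(A_\Lambda)$. A homomorphism $\psi:\Lambda\rightarrow\Lambda'$ of $E$-subalgebras of $\F$ induces by base change a group homomorphism
$$\psi_*:\bG(\Lambda)\rightarrow\bG(\Lambda'),$$
which applies $\psi$ to the coordinates. This is functorial in $\psi$, and $\psi_*$ fixes $B$ pointwise.

\begin{Lem}\label{residual} Let $\Lambda$ be a finitely generated $E$-subalgebra of $\F$, and let $\varepsilon:\Lambda\rightarrow E$ be a homomorphism of $E$-algebras. Let $U$ be a subgroup of $\ker\varepsilon_*$, and let $I$ be the augmentation ideal of $\F_0[U]$. Then $\bigcap_{j}I^j=0$.
\end{Lem}

{\bf Proof:} Put $\mathfrak{m}=\ker\varepsilon$. For $q\geq0$, the group $U$ acts $\Lambda$-linearly on the $q$-th tensor power $V_q$ of the free $\Lambda$-module $A_\Lambda$, and acts trivially on $V_q/\mathfrak{m}V_q$. So $I^jV_q\subset\mathfrak{m}^jV_q$. As $\Lambda$ is a Noetherian domain, Krull's theorem gives $\bigcap_j\mathfrak{m}^j=0$. An element $u=\sum_\gamma u_\gamma\gamma$ of $\bigcap_jI^j$ therefore annihilates every $V_q$. This means that $\sum_\gamma u_\gamma f(\gamma)=0$ for every monomial $f$ in the matrix coefficients of $U$ on $A_\Lambda$. These coefficients separate the points of $U$, so the monomials span all $\F$-valued functions on the finite support of $u$. Hence $u=0$.
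\hfill$\square$

\section{Groups with commuting retractions}

In this section $\Gamma$ is an abstract group, $\F_0$ is a field, and $\rho_1,\ldots,\rho_m$ are commuting idempotent endomorphisms of $\Gamma$. Let $B$ and $U$ be the image and the kernel of $\rho=\rho_1\cdots\rho_m$, so that $\Gamma=U\rtimes B$. Let $\Delta_i$ be the image of $\prod_{j\neq i}\rho_j$, and let $I$ be the augmentation ideal of $\F_0[U]$. We assume that
\begin{equation}\label{hyp}
\hd_{\F_0}\Gamma<m\qquad\text{and}\qquad\bigcap_jI^j=0.
\end{equation}

\subsection{A map between permutation modules}

\begin{Prop}\label{injective} Under the assumptions \eqref{hyp}, the sum of the natural projections
$$\F_0[\Gamma/B]\longrightarrow\bigoplus_{i=1}^m\F_0[\Gamma/\Delta_i]$$
is injective.
\end{Prop}

{\bf Proof:} For $T\subset\{1,\ldots,m\}$, let $\Gamma_T$ be the image of $\prod_{i\in T}\rho_i$. Thus $\Gamma_\emptyset=\Gamma$, the groups $\Gamma_T$ with $|T|=m-1$ are the $\Delta_i$, and the one with $|T|=m$ is $B$. For a right $\F_0[\Gamma]$-module $W$, let $C_*(\Gamma_T;W)$ be the inhomogeneous bar complex, so that $C_q(\Gamma_T;W)=W\otimes_{\F_0}\F_0[\Gamma_T^{\,q}]$. Consider the double complex
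$$D_{p,q}(W)=\bigoplus_{|T|=p}C_q(\Gamma_T;W),$$
whose differential in the $p$-direction is the alternating sum of the maps induced by the inclusions $\Gamma_T\subset\Gamma_{T\setminus\{i\}}$. Its total complex $D(W)$ is an exact functor of $W$.

\smallskip
{\it Step 1: if $U$ acts trivially on $W$, then $H_m(D(W))=0$.} As $\rho\rho_i=\rho$, the elements $\gamma$ and $\rho_i(\gamma)$ act in the same way on $W$. Applying $\rho_i$ to the group variables, and the identity to $W$, therefore defines commuting idempotent chain maps $e_i$ on $C_*(\Gamma;W)$. They give a decomposition into subcomplexes
$$C_*(\Gamma;W)=\bigoplus_{Y\subset\{1,\ldots,m\}}X_Y,$$
where $e_i$ is the identity on $X_Y$ for $i\in Y$ and is zero on $X_Y$ for $i\notin Y$. The subcomplex $C_*(\Gamma_T;W)$ is the image of $\prod_{i\in T}e_i$, that is, the sum of the $X_Y$ with $Y\supset T$. So $D(W)$ is the direct sum over $Y$ of the tensor products of $X_Y$ with the augmented chain complex of the simplex on $Y$, in which $T\subset Y$ has degree $|T|$. The latter complex is contractible unless $Y=\emptyset$. Hence $H_m(D(W))=H_m(X_\emptyset)$ is a direct summand of $H_m(\Gamma;W)$, which vanishes by \eqref{hyp}.

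\smallskip
{\it Step 2: for $W_j=\F_0[\Gamma]/I^j\F_0[\Gamma]$, we have $H_m(D(W_j))=0$.} Since $U$ is normal, the $I^l\F_0[\Gamma]$ are two-sided ideals. They give a finite filtration of $W_j$ with $U$ acting trivially on the factors. Now apply Step 1 and the long exact sequence in homology.

\smallskip
{\it Step 3.} The column $p=m$ is a quotient complex of $D(W)$. Projecting onto it gives a map
$$\eta_W:H_m(D(W))\longrightarrow H_0(B;W),$$
which is natural in $W$. For $W=\F_0[\Gamma]$, the complex $C_*(\Gamma_T;W)$ is a resolution of $\F_0[\Gamma/\Gamma_T]$. So in this case $\eta_W$ is an isomorphism onto the kernel of the map in the statement.

Let $u$ be in this kernel. By Step 2 and naturality, $u$ maps to zero in $H_0(B;W_j)$ for every $j$. Under the identification $\F_0[\Gamma/B]=\F_0[U]$, we have $H_0(B;W_j)=\F_0[U]/I^j$. So $u\in\bigcap_jI^j=0$.
\hfill$\square$

\subsection{Isolated cosets}

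\begin{Cor}\label{isolated} Assume \eqref{hyp}. Suppose that each $\Delta_i$ contains subgroups $K_{i1},\ldots,K_{im}$, all containing $B$, with $K_{ij}\cap K_{ij'}=B$ for $j\neq j'$. Let $G$ be a group containing $\Gamma$, and let $\Theta$ be a non-empty finite set of right cosets of $B$ in $G$. Then there are a coset $Bc\in\Theta$ and a pair $(i,j)$ such that
$$y\in K_{ij}\ \text{ and }\ Byc\in\Theta\quad\Longrightarrow\quad y\in B.$$
\end{Cor}

{\bf Proof:} Suppose not. Keeping only the members of $\Theta$ inside one right coset of $\Gamma$, and translating on the right, we may assume that $\Theta\subset B\backslash\Gamma$.

Fix $i$ and $Bc\in\Theta$. For each $j$ there is $y_j\in K_{ij}\setminus B$ with $By_jc\in\Theta$. The cosets $Bc,By_1c,\ldots,By_mc$ are distinct, because $By_j=By_{j'}$ with $j\neq j'$ would put $y_j$ in $K_{ij}\cap K_{ij'}=B$. They are all contained in $\Delta_ic$. So the image of $\Theta$ in $\Delta_i\backslash\Gamma$ has at most $|\Theta|/(m+1)$ elements.

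The span of $\Theta$ in $\F_0[B\backslash\Gamma]$ is thus mapped into a subspace of $\bigoplus_i\F_0[\Delta_i\backslash\Gamma]$ of dimension at most $m|\Theta|/(m+1)<|\Theta|$. After exchanging left and right cosets by inversion, this contradicts Proposition \ref{injective}.
\hfill$\square$

\section{Independent copies of a finite subset}

We return to the notation $G$, $\MM$, $E$, $B$ of Subsection \ref{coordinates}. For a tuple $h\in G^r$, we denote by $\langle B,h\rangle$ the subgroup generated by $B$ and the entries of $h$.

\begin{Prop}\label{copies} Assume that $\hd_{\F_0}G<\infty$. Let $Z\subset G^r$ be an element of $\MM$, and let $g\in Z$. There is a non-empty finite family $(h^s)_{s\in S}$ of elements of $Z$ such that the groups $K_s=\langle B,h^s\rangle$ have the following properties.
\begin{enumerate}
\item[a)] For each $s\in S$ there is an isomorphism $\langle B,g\rangle\rightarrow K_s$ which fixes $B$ pointwise and sends $g$ to $h^s$.
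\item[b)] For every non-empty finite set $\Theta$ of right cosets of $B$ in $G$, there are $Bc\in\Theta$ and $s\in S$ such that every $y\in K_s$ with $Byc\in\Theta$ lies in $B$.
\end{enumerate}
\end{Prop}

{\bf Proof:} Choose $\nu$ such that the non-zero coordinates of the entries of $g$ only involve the first $\nu$ basis vectors. Replace $Z$ by the set of its elements which share this property; this set is again in $\MM$. Each $h\in Z$ is then determined by a finite list of coordinates $\xi(h)\in\F^\ell$, and the map $\xi$ belongs to $\MM$.

Let $\mathfrak{p}\subset E[X]=E[X_1,\ldots,X_\ell]$ be the ideal of polynomials vanishing at $\xi(g)$, and put $\Lambda_1=E[X]/\mathfrak{p}$. The ideal $\mathfrak{p}$ has finitely many generators, and these lie in $\MM$. Hence $\mathfrak{q}=\mathfrak{p}\F[X]$ belongs to $\MM$. Shrinking $Z$ once more, we may assume that $\mathfrak{q}$ vanishes on $\xi(Z)$. We still have $g\in Z\in\MM$.

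\smallskip
{\it Claim: for every countable field $E'$ with $E\subset E'\subset\F$, there is $h\in Z$ such that the ideal of $\xi(h)$ in $E'[X]$ is exactly $\mathfrak{p}E'[X]$.}

Note that $\mathfrak{q}\cap E'[X]=\mathfrak{p}E'[X]$. If the claim fails, there is therefore a countable set $\Sigma\subset\F[X]\setminus\mathfrak{q}$ such that every point of $\xi(Z)$ is a zero of some member of $\Sigma$, namely $\Sigma=E'[X]\setminus\mathfrak{q}$. By (E1) there is such a set $\Sigma$ in $\MM$. By (E2) its members lie in $\MM$, so they have coefficients in $E$. One of them vanishes at $\xi(g)$, and hence lies in $\mathfrak{p}\subset\mathfrak{q}$. This contradiction proves the claim.

\smallskip
Let $m=\hd_{\F_0}G+1$ and $S=\{1,\ldots,m\}^2$. Choose the $h^s\in Z$ one after the other by the claim, taking for $E'$ the field generated over $E$ by the coordinates of those already chosen. At each step $E'[\xi(h^s)]\simeq E'\otimes_E\Lambda_1$. By induction, the $E$-algebra $\Lambda\subset\F$ generated by all the $\xi(h^s)$ is the tensor product over $E$ of the algebras $E[\xi(h^s)]$, and each of these is isomorphic to $\Lambda_1$. Base change along the isomorphism $E[\xi(g)]\rightarrow E[\xi(h^s)]$ gives a).

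Since $Z$ is non-empty, (E1) provides $b\in Z\cap\MM$. The entries of $b$ lie in $B$, and evaluation at $\xi(b)$ is a homomorphism $\Lambda_1\rightarrow E$. Let $\psi_s:\Lambda\rightarrow\Lambda$ apply this homomorphism to the factor with index $s$, and the identity to the other factors. The $\psi_s$ are commuting idempotents. The homomorphism $(\psi_s)_*$ sends $h^s$ to $b$, and fixes $B$ and all $h^t$ with $t\neq s$. So it restricts to an idempotent endomorphism of
$$\Gamma=\langle K_s:s\in S\rangle\leq G\cap\bG(\Lambda).$$
It maps $K_s$ onto $B$ and fixes $K_t$ pointwise for $t\neq s$; therefore $K_s\cap K_t=B$.

For $1\leq i\leq m$, let $\rho_i$ be the product of the $(\psi_{(i,j)})_*$ over $1\leq j\leq m$. In the notation of Section 3, the image of $\rho$ is $B$, and $\Delta_i$ is generated by $K_{(i,1)},\ldots,K_{(i,m)}$. We have $\hd_{\F_0}\Gamma\leq\hd_{\F_0}G<m$. Moreover $\rho$ is the restriction of $\varepsilon_*$, where $\varepsilon:\Lambda\rightarrow E$ is the product of all the $\psi_s$. By Lemma \ref{residual}, the assumptions \eqref{hyp} hold. So b) follows from Corollary \ref{isolated}.
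\hfill$\square$

\section{The projective dimension of flat modules}

\subsection{Purity of the countable part}

We keep the notation of Section 4, and assume that $\hd_{\F_0}G<\infty$. Let $N$ be a flat right $\OO_G$-module which is an element of $\MM$. A finite subgroup of $G$ belongs to $\MM$ if and only if it is contained in $B$, by (E2); also $k\subset\MM$. So we obtain a right $\OO_B$-module $N_0$ with countable values by setting
$$N_0(B/L)=N(G/L)\cap\MM\qquad(L\in\FF,\ L\leq B).$$

\begin{Lem}\label{flatN0} The $\OO_B$-module $N_0$ is flat.
\end{Lem}

{\bf Proof:} We use (F1). A morphism from a finitely presented module to $N_0$ is given by finitely many elements satisfying finitely many linear relations, and these data lie in $\MM$. As $N$ is flat, the elements are linear combinations of finitely many $z_j\in N(G/L_j)$, in such a way that the relations already hold in the free module on the $z_j$. By (E1), the groups $L_j$, the elements $z_j$ and the coefficients can be chosen in $\MM$. They then define a factorization through a finitely generated free $\OO_B$-module.
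\hfill$\square$

\medskip
The next proposition is the heart of the proof.

\begin{Prop}\label{descent} Let $H_1,\ldots,H_n\in\FF$ be subgroups of $B$, let $P$ be as in \eqref{defP}, and let $J$ be any submodule of the $\OO_G$-module $P$. Let $x\in\bigoplus_iN_0(B/H_i)$. If $x\in NJ$, then $x$ is a finite sum of elements $y\cdot a$ with
$$L\in\FF,\quad L\leq B,\quad y\in N_0(B/L),\quad a\in J(G/L)\cap P(B/L).$$
\end{Prop}

{\bf Proof:} We may assume that $J$ is generated by finitely many elements $a_j\in P(G/L_j)$.

\smallskip
{\it Step 1: copies of $J$.} Let $g\in G^r$ list the elements of the groups $L_j$, and a representative of each coset occurring in one of the $a_j$. Finitely many equations with coefficients in $B$ record the multiplication tables of the $L_j$, and the fact that each coset occurring in the $i$-th component of an $a_j$ is fixed by $H_i$. If $h\in G^r$ satisfies these equations, then substituting $h$ for $g$ produces subgroups $L_j(h)\in\FF$ and elements $a_j(h)\in P(G/L_j(h))$. Let $J(h)$ be the submodule of $P$ which they generate, so that $J(g)=J$.

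Let $Z$ be the set of solutions $h$ of the equations such that $x\in NJ(h)$. It is defined from $N$, $x$, $G$, and finitely many integers and elements of $k$ and $B$. So $Z\in\MM$, and $g\in Z$. Let $(h^s)_{s\in S}$ and $K_s$ be as in Proposition \ref{copies}. By (F4),
\begin{equation}\label{intersection}
x\in N\Big(\bigcap_{s\in S}J(h^s)\Big).
\end{equation}

{\it Step 2: decomposition along orbits.} Put $K=\langle B,g\rangle$. Then $L_j\leq K$ and $a_j\in P(K/L_j)$. For a $K$-set $X$, let $J_K(X)\subset P(X)$ be spanned by the elements $f_*a_j$, where $f:K/L_j\rightarrow X$ is a $K$-map. The $G$-maps $G/L_j\rightarrow G/L$ correspond bijectively to the $K$-maps $K/L_j\rightarrow G/L$, and the image of such a $K$-map is a single $K$-orbit. Hence
\begin{equation}\label{orbits}
J(G/L)=\bigoplus_{\Omega}J_K(\Omega),
\end{equation}
where $\Omega$ runs over the $K$-orbits in $G/L$. Define $J_{K_s}$ in the same way from the $a_j(h^s)$; the analogue of \eqref{orbits} holds for $J(h^s)$ and $K_s$.

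For $L\in\FF$ with $L\leq B$, put
$$J_0(L)=J_K(K/L)\cap P(B/L).$$
The isomorphism of Proposition \ref{copies} a) fixes $B$ and carries $a_j$ to $a_j(h^s)$. Therefore
\begin{equation}\label{sameJ0}
J_0(L)=J_{K_s}(K_s/L)\cap P(B/L)\qquad\text{for every }s\in S.
\end{equation}
Let $J'$ be the $\OO_G$-submodule of $P$ generated by all the $J_0(L)$. It is contained in $J$ and in every $J(h^s)$.

\smallskip
{\it Step 3: $\bigcap_sJ(h^s)=J'$.} Let $L\in\FF$ be arbitrary, and let $u\in P(G/L)$ lie in every $J(h^s)$. Write $u=\sum_Ou_O$, where $O$ runs over the $B$-orbits in $G/L$ and $u_O\in P(O)$. After subtracting the components which lie in $J'(G/L)$, we may assume that no non-zero $u_O$ lies in $J'(G/L)$. We must show that then $u=0$.

Suppose that $u\neq0$. Let $\Theta$ be the set of right cosets $Bc$ such that the component of $u$ on the $B$-orbit of $cL$ is non-zero. It is non-empty, and it is finite because $L$ is finite. Choose $Bc\in\Theta$ and $s\in S$ as in Proposition \ref{copies} b). Let $O$ be the $B$-orbit of $cL$, and let $\Omega$ be its $K_s$-orbit. The choice of $Bc$ and $s$ has two consequences.
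\begin{itemize}
\item If $y\in K_s$ and $u$ has a non-zero component on the $B$-orbit of $ycL$, then $Byc\in\Theta$, so $y\in B$. Thus $u_O$ is the whole component of $u$ on $\Omega$. By \eqref{orbits} for $J(h^s)$, we get $u_O\in J_{K_s}(\Omega)$.
\item If $y\in K_s$ fixes $cL$, then again $Byc\in\Theta$, so $y\in B$. Thus the stabilizer of $cL$ in $K_s$ is $L'=B\cap cLc^{-1}$.
\end{itemize}
The $G$-map $f:G/L'\rightarrow G/L$ sending $L'$ to $cL$ therefore restricts to bijections $K_s/L'\rightarrow\Omega$ and $B/L'\rightarrow O$. So $u_O=f_*v$ with
$$v\in J_{K_s}(K_s/L')\cap P(B/L')=J_0(L'),$$
by \eqref{sameJ0}. Hence $u_O\in J'(G/L)$, a contradiction.

\smallskip
{\it Step 4.} By \eqref{intersection} and Step 3, we have $x\in NJ'$. Since $y\cdot f_*a=(f^*y)\cdot a$, we can write $x$ as a finite sum $\sum_\mu y_\mu\cdot a'_\mu$ with $L'_\mu\leq B$, $a'_\mu\in J_0(L'_\mu)$ and $y_\mu\in N(G/L'_\mu)$. The element $x$, the groups $L'_\mu$ and the elements $a'_\mu$ all belong to $\MM$. By (E1), the $y_\mu$ can be chosen in $\MM$ as well.
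\hfill$\square$

\begin{Cor}\label{pure} The natural morphism $\Ind_B^GN_0\rightarrow N$ is injective, and its cokernel is flat.
\end{Cor}

{\bf Proof:} We first show that $N_0\otimes_BW\rightarrow N\otimes_GW$ is injective for every left $\OO_G$-module $W$. Let $\sum_ix_i\otimes w_i$ be in the kernel, with $x_i\in N_0(B/H_i)$ and $w_i\in W(G/H_i)$. Let $\pi:P\rightarrow W$ be the morphism given by the $w_i$, and let $J=\ker\pi$. As $N$ is flat, $x=(x_i)$ lies in $NJ$. Write $x=\sum_\mu y_\mu\cdot a_\mu$ as in Proposition \ref{descent}. The $a_\mu$ are linear combinations of morphisms of $\OO_B$, so in $N_0\otimes_BW$ we have
$$\sum_ix_i\otimes w_i=\sum_\mu y_\mu\otimes\pi(a_\mu)=0.$$

Taking $W=k[\Map_G(G/L,-)]$ shows that $\Ind_B^GN_0\rightarrow N$ is injective at $G/L$. If $C$ denotes the cokernel, then $\operatorname{Tor}_1(C,W)$ is the kernel of $N_0\otimes_BW\rightarrow N\otimes_GW$, because $N$ is flat. So it vanishes for every $W$.
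\hfill$\square$

\subsection{The filtration}

\begin{Thm}\label{main} Let $A$ be a finitely generated algebra over a field $\F$ with prime field $\F_0$, and let $G$ be a subgroup of $\Aut_\F(A)$ with $\hd_{\F_0}G<\infty$. Let $k$ be a countable commutative ring, and let $\FF$ be the trivial family or the family of finite subgroups. Then every flat right $\OO_G$-module $N$ is the union of a continuous well-ordered chain of submodules whose successive quotients are induced from countable flat modules over countable subgroups. In particular, $N$ has projective dimension at most $1$.
\end{Thm}

{\bf Proof:} We construct submodules $N^\alpha$ with $N/N^\alpha$ flat by transfinite recursion, starting from $N^0=0$.

Suppose that $N^\alpha\neq N$. Choose $\MM$ as in Subsection \ref{coordinates}, containing in addition the module $N/N^\alpha$, a subgroup $L\in\FF$, and a non-zero element of $(N/N^\alpha)(G/L)$. By Lemma \ref{flatN0} and Corollary \ref{pure}, the module $N/N^\alpha$ has a non-zero submodule with flat quotient which is induced from a countable flat module over a countable subgroup. Let $N^{\alpha+1}$ be its preimage in $N$.

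At a limit ordinal we take the union. The quotient is then a filtered colimit of flat modules, and so is flat. The chain is strictly increasing, hence it reaches $N$. The last assertion follows from (F2) and (F3).
\hfill$\square$

\section{Dimensions and classifying spaces}

\begin{Thm}\label{dimensions} Let $\F$ be a field with prime field $\F_0$. Let $G$ be a subgroup of $GL_n(\F)$, or more generally of $\Aut_\F(A)$ for a finitely generated $\F$-algebra $A$. Then:
\begin{enumerate}
\item[a)] $\cd G\leq\hd G+1$;
\item[b)] $\cd_{\F_0}G\leq\hd_{\F_0}G+1$;
\item[c)] $\ucd G\leq\uhd G+1$, provided that $\F$ has characteristic $0$, or that $\F$ has characteristic $p>0$ and $G$ has no element of order $p$.
\end{enumerate}
\end{Thm}

{\bf Proof:} In each case we may assume that the homological dimension $d$ on the right-hand side is finite. We claim that $\hd_{\F_0}G\leq d$. In case b) there is nothing to prove. In cases a) and c), take a flat resolution of length $d$ of the constant module $\Z$, and evaluate it at $G/1$. This is a resolution of $\Z$ by torsion-free abelian groups, so it remains exact after tensoring with $\F_0$. By (F1), its terms then become filtered colimits of sums of modules $\F_0[G/L]$ with $L\in\FF$. These are projective over $\F_0[G]$, because $|L|$ is invertible in $\F_0$. This proves the claim.

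So Theorem \ref{main} applies. The $d$-th syzygy in a projective resolution of the constant module is flat, and hence has projective dimension at most $1$. The constant module thus has projective dimension at most $d+1$.
\hfill$\square$

\medskip
The same syzygy argument shows that, under the hypotheses of Theorem \ref{main}, the projective dimension of any $kG$-module exceeds its flat dimension by at most $1$.

\begin{Cor}\label{local} Let $G$ be as in Theorem \ref{dimensions}, and let $d\geq0$.
\begin{enumerate}
\item[a)] If every finitely generated subgroup $H$ of $G$ has $\cd H\leq d$, then $\cd G\leq d+1$, and there is a $K(G,1)$ of dimension at most $\max(3,d+1)$.
\item[b)] Assume the condition on the characteristic in Theorem \ref{dimensions} c). If every finitely generated subgroup $H$ of $G$ has a model for $\underline{E}H$ of dimension at most $d$, then $G$ has a model for $\underline{E}G$ of dimension at most $\max(3,d+1)$.
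\end{enumerate}
\end{Cor}

{\bf Proof:} The homological dimension of a directed union is at most the supremum of the homological dimensions of its members; see \cite{Bieri} for $\hd$ and \cite{Nucinkis} for $\uhd$. So $\hd G\leq d$ in case a), and $\uhd G\leq d$ in case b). Now apply Theorem \ref{dimensions}. By the theorem of Eilenberg and Ganea, and its version for proper actions due to L\"uck and Meintrup \cite{LM}, a group of cohomological (resp.\ Bredon cohomological) dimension at most $l\geq3$ has an $l$-dimensional model for $EG$ (resp.\ $\underline{E}G$).
\hfill$\square$

\medskip
By Mal'cev's local theorem \cite{Malcev}, a group is linear of degree $n$ as soon as each of its finitely generated subgroups is linear of degree $n$ over some field. The hypothesis of Corollary \ref{local} a) can therefore be checked entirely on finitely generated subgroups. For example, a direct product of $n$ locally free groups has cohomological dimension at most $n+1$, whatever their cardinalities: its finitely generated subgroups embed in a product of $n$ free groups of finite rank, and hence in $GL_{2n}(\Q)$.

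\begin{Rem}\label{sharp} The statements above are optimal in the following respects.
\begin{enumerate}
\item[a)] For $d\geq1$, the torsion-free linear group $\Z^{d-1}\times\Q$ has homological dimension $d$ and cohomological dimension $d+1$, see \cite{Bieri}. For $d=1$ this group is $\Q$, whose augmentation ideal is flat and not projective, over $\Z$ and over every field. So none of the bounds in Theorems \ref{main} and \ref{dimensions} can be lowered.
\item[b)] Let $\F$ be a field of characteristic $p$ and cardinality $\aleph_n$, and let $G$ be its additive group, embedded in $GL_2(\F)$. Then $\hd_\Q G=\uhd G=0$, while $\cd_\Q G=\ucd G=n+1$, see \cite{DKLT}. So the hypothesis on $\hd_{\F_0}G$ in Theorem \ref{main} cannot be dropped, nor replaced by the same hypothesis over another field. The condition on the characteristic in Theorem \ref{dimensions} c) cannot be dropped either.
\item[c)] The ring $k$ in Theorem \ref{main} has to be countable. If $k$ is an uncountable field, the field of fractions of $k[\Z^2]$ is a flat module of projective dimension $2$, see \cite{Osofsky}.
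\end{enumerate}
\end{Rem}

\end{document}
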